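\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}^2}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
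\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{Integral cohomology algebra of plane curves, torsion divisors, and modular resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology algebra with integer coefficients of the complement of
any complex affine plane curve and, more generally, of any projective plane curve
whose components have degrees without a common factor. The combinatorics of the
curve defines a finite abelian group $T$, and the curve itself defines a
homomorphism from $T$ to the Jacobians of its components. The kernel of this
homomorphism is exactly what has to be added to the combinatorics in order to
recover the cup product. Given any finite abelian group $T$, all of its subgroups
occur as such kernels within a single combinatorial type. It follows that the
cohomology algebra with coefficients in a ring $R$ is a combinatorial invariant
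of curves if and only if $R$ is a $\QQ$-algebra. Finally, for every prime $p$, the
resonance varieties over $\FF_p$ are not combinatorial, and the number of algebras
over $\FF_p$ within one combinatorial type can be exponential in the degree.
\end{abstract}

\maketitle

\section{Introduction}

An invariant of the complement $S_\C$ of a reduced complex curve $\C\subset\PP^2$
is called \emph{combinatorial} if it can be recovered from the degrees of the
components of $\C$, the topological types of its singularities, and the
distribution of the local branches among the components. When $\C$ is a union of
lines, the algebra $H^*(S_\C;\ZZ)$ is combinatorial by the theorems of
Brieskorn~\cite{Brieskorn} and Orlik and Solomon~\cite{OS}. With complex
coefficients this was extended to unions of rational curves by
Cogolludo-Agust\'in~\cite{Cogolludo}, and to all curves by Cogolludo-Agust\'in and
Matei~\cite{CM}. They show that only a part of the combinatorics is needed, the
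\emph{weak combinatorial type} $W_\C$.

This paper deals with the corresponding problem over the integers: to compute
$H^*(S_\C;\ZZ)$ and to decide whether it is combinatorial. Coefficients matter in
applications. The cup product over $\FF_p$ bounds the multiplicities of the roots
of $p$-power order of Alexander polynomials~\cite{PS}, and the integral cup product
controls the torsion in the second nilpotent quotient of $\pi_1(S_\C)$. A positive
answer is stated in the recent preprint~\cite[\S3]{CMac}, both for the integral
algebra and for the resonance varieties over $\FF_p$. The argument given there
carries over to $\FF_p$ a decomposition of $H^2(S_\C)$ which is established
in~\cite{CM} over $\CC$. We will see that the answer is negative for every prime
$p$, and we will identify the missing invariant. The upper bounds for Alexander
polynomials in~\cite{CMac} are not affected, and they can be improved
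(Remark~\ref{rem-modular}).

Let us sketch the computation. As in~\cite{CM}, a class in $H^2(S_\C)$ is studied
through its residues. The second residue of a product of two classes of degree one
is a divisor on the normalization $\tilde\C$ of $\C$, supported on the local
branches at the singular points, and its coefficients are read off from $W_\C$.
These divisors generate a lattice $M$ of principal divisors. If $\overline M$ is
the saturation of $M$ among all divisors, then $T=\overline M/M$ is a finite group
which depends only on $W_\C$. However, the divisibility of a product in
$H^2(S_\C;\ZZ)$ turns out to be the divisibility of its second residue among
\emph{principal} divisors. The difference is measured by the Abel--Jacobi map
$$
\tau_\C:T\longrightarrow \Jac(\tilde\C).
$$
Theorem~\ref{thm-ring} presents $H^*(S_\C;\ZZ)$ in terms of $W_\C$ and
$N_\C=\ker\tau_\C$. It also shows that $N_\C$ is recovered from the algebra, as the
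torsion subgroup of $H^2/(H^1\cup H^1)$.

We then prove that $N_\C$ is subject to no general restriction. For every finite
abelian group $T$ there is a combinatorial type with group $T$ in which each
subgroup of $T$ is of the form $N_\C$ (Theorem~\ref{thm-realization}). Hence the
theorem of~\cite{CM} holds over a ring $R$ precisely when $R$ is a $\QQ$-algebra
(Corollary~\ref{cor-dichotomy}). A second construction gives, for each prime $p$,
combinatorial types of arbitrarily large degree $d$ containing
$2^{(1/(3p)+o(1))d}$ curves with pairwise non-isomorphic cohomology algebras over
$\FF_p$ (Theorem~\ref{thm-exponential}).

Two of the ingredients have a long history. The first residue of a product is the
classical tame symbol, and its reduction modulo $m$ is the ramification datum used
by Artin and Mumford~\cite{AM} to describe Brauer classes on surfaces; see
also~\cite{Ford} for complements of curves. On the other hand, torsion divisors on
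a component are known to distinguish embeddings of curves with the same
combinatorics. This goes back to the sextics of Artal Bartolo~\cite{Artal}, and it
was developed by Shimada~\cite{Shimada}, by Shirane~\cite{Shirane}, and by Artal
Bartolo, Bannai, Shirane, and Tokunaga~\cite{ABST}. Theorem~\ref{thm-ring} says
exactly which part of this information is seen by the cup product. In
\S\ref{ex-sextic} we check that it already separates the sextics of~\cite{Artal}.

\section{Settings}

Throughout the paper $\C=\C_0\cup\dots\cup\C_r$, with $r\geq1$, is a reduced curve
in $\PP^2$. The irreducible component $\C_i$ has equation $F_i$ and degree $d_i$,
and we assume that
\begin{equation}\label{eq-gcd}
\gcd(d_0,\dots,d_r)=1 .
\end{equation}
This holds whenever $\C$ contains a line, transversal or not, so the complements of
all affine curves are included. For the remaining curves see
Remark~\ref{rem-gcd}. Cohomology has integer coefficients unless otherwise stated.
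A subgroup of a lattice is \emph{primitive} if the quotient is torsion free, and
the \emph{saturation} of a subgroup is the smallest primitive subgroup containing it.

\subsection{Units and divisors}
If $f$ is a nowhere vanishing continuous function on a space $Y$, we write
$[f]\in H^1(Y)$ for the pull-back of the positive generator of $H^1(\CC^*)$. Thus
$[fg]=[f]+[g]$ and $[f]\cup[f]=0$.

Let $e_0,\dots,e_r$ be the standard basis of $\ZZ^{r+1}$ and put
$$
\Lambda:=\Big\{a\in\ZZ^{r+1}\ \Big|\ \sum_i a_id_i=0\Big\},\qquad
f_a:=\prod_iF_i^{a_i},\qquad \s_a:=[f_a]\in H^1(S_\C).
$$
The group $H_1(S_\C)$ is generated by meridians $\gamma_i$ of the components, with
the single relation $\sum d_i\gamma_i=0$ \cite[Chapter~4, Proposition~1.3]{Dimca}.
Therefore $a\mapsto\s_a$ identifies $\Lambda$ with $H^1(S_\C)$. Since $\Lambda$ is
a direct summand of $\ZZ^{r+1}$, the group $\ext\Lambda$ consists of the
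antisymmetric integer matrices $w=(w_{ij})$ such that
\begin{equation}\label{eq-rows}
\sum_jw_{ij}d_j=0\quad\text{for all } i .
\end{equation}
Here $a\wedge b$ is the matrix with entries $a_ib_j-a_jb_i$.

Write $\Sigma:=\Sing\C$, $\C^\circ:=\C\setminus\Sigma$, and
$\C_i^\circ:=\C_i\setminus\Sigma$. Let $\tilde\C=\bigsqcup\tilde\C_i$ be the
normalization of $\C$, let $g$ be the sum of the genera of the $\tilde\C_i$, and
put $\Jac(\tilde\C):=\prod\Jac(\tilde\C_i)$. The set $\Delta$ of local branches of
$\C$ at the points of $\Sigma$ will be viewed as a finite subset of $\tilde\C$. It
meets every component, and $\C^\circ=\tilde\C\setminus\Delta$.

Denote by $\Div=\ZZ^\Delta$ the group of divisors on $\tilde\C$ supported on
$\Delta$, and by $\Prin\subset\Div$ the subgroup of those which are principal on
every $\tilde\C_i$. If $E=\dv u$ belongs to $\Prin$, then $u$ is determined up to a
constant on each component. Hence there is a homomorphism
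$$
\lambda:\Prin\longrightarrow H^1(\C^\circ),\qquad \lambda(\dv u):=[u].
$$

\begin{lemma}\label{lem-units}
The map $\lambda$ is injective and its image is primitive.
\end{lemma}

\begin{proof}
The value of $[u]$ on a small loop around $\delta\in\Delta$ is the order of $u$ at
$\delta$, so $\lambda$ is injective. Suppose that $[u]=nx$ with
$x\in H^1(\C^\circ)$ and $n\geq1$. The winding number of $u$ along any loop in
$\C^\circ$ is then divisible by $n$, and thus $u=v^n$ for a holomorphic function
$v$ on $\C^\circ$. This function has polynomial growth near $\Delta$, so it is
meromorphic on $\tilde\C$. As $H^1(\C^\circ)$ is torsion free,
$x=[v]=\lambda(\dv v)$.
\end{proof}

\subsection{The integral residue map}
The curve $\C^\circ$ is a closed complex submanifold of
$U:=\PP^2\setminus\Sigma$, with complement $S_\C$. The exact sequence of the pair
$(U,S_\C)$ and the Thom isomorphism give the Gysin sequence
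\begin{equation}\label{eq-gysin}
\cdots\to H^{k-2}(\C^\circ)\to H^k(U)\to H^k(S_\C)
\xrightarrow{\ \Res\ }H^{k-1}(\C^\circ)\to H^{k+1}(U)\to\cdots
\end{equation}
The component $\Res_i$ of $\Res$ along $\C_i^\circ$ is the residue map for the open
subset $U_i:=S_\C\cup\C_i^\circ$ of $U$. We choose signs so that
\begin{equation}\label{eq-linear}
\Res_i\s_a=a_i,\qquad
\Res_i(\alpha\cup\beta|_{S_\C})=\Res_i(\alpha)\cup\beta|_{\C_i^\circ}
\end{equation}
for $a\in\Lambda$, $\alpha\in H^*(S_\C)$, and $\beta\in H^*(U_i)$.

\begin{proposition}\label{prop-res}
The map $\Res:H^2(S_\C)\to H^1(\C^\circ)$ is injective and its image is primitive.
The group $H^2(S_\C)$ is free of rank
$$
b_2=2g+|\Delta|-|\Sigma|-r,
$$
and $H^k(S_\C)=0$ for $k\geq3$.
\end{proposition}

\begin{proof}
The last statement holds because a smooth affine surface has the homotopy type of a
complex of dimension at most two. The only non-zero cohomology group of the pair
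$(\PP^2,U)$ is $H^4(\PP^2,U)=\ZZ^\Sigma$, and it maps onto $H^4(\PP^2)$. Hence
$H^2(U)=H^2(\PP^2)=\ZZ$ and $H^3(U)\cong\ZZ^{|\Sigma|-1}$. The map
$H^0(\C^\circ)\to H^2(U)$ sends the class of $\C_i^\circ$ to $d_i$, so it is onto
by~\eqref{eq-gcd}. Thus~\eqref{eq-gysin} reduces to
$$
0\to H^2(S_\C)\xrightarrow{\ \Res\ }H^1(\C^\circ)\to\ZZ^{|\Sigma|-1}\to0,
$$
where $H^1(\C^\circ)$ is free of rank $2g+|\Delta|-(r+1)$.
\end{proof}

All the groups $H^k(S_\C)$ being free, one has
$H^*(S_\C;R)=H^*(S_\C)\otimes R$ as graded algebras, for any commutative ring $R$.

\subsection{Combinatorics and the torsion group}
Two curves have the same \emph{combinatorial type} if their components, singular
points, and local branches can be matched in a way that preserves the incidences,
the degrees of the components, and the topological types of the singularities with
labeled branches; see~\cite{ACT}. Following~\cite{CM}, the \emph{weak combinatorial
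type} $W_\C$ retains the same sets and incidences, the degrees and genera of the
components, and the intersection numbers of branches that belong to different
components. It is determined by the combinatorial type.

For a branch $\delta$ of $\C_i$ and $j\neq i$, let $(\delta\cdot\C_j)$ be the local
intersection number. It is zero if $\C_j$ does not contain the center of $\delta$.

\begin{definition}\label{def-T}
Let $W=W_\C$. Define $\mu:\ext\Lambda\to\Div$ by
$$
\mu(w):=\sum_{i=0}^r\ \sum_{\delta\in\Delta\cap\tilde\C_i}
\Big(\sum_{j\neq i}w_{ij}\,(\delta\cdot\C_j)\Big)\,\delta .
$$
Let $M$ be the image of $\mu$ and $\overline M$ its saturation in $\Div$. The finite
abelian group $T_W:=\overline M/M$ will be called the \emph{torsion group} of $W$.

For a subgroup $N\subset T_W$, let $M_N$ be its preimage in $\overline M$. We denote
by $A(W,N)$ the graded ring with
$$
A^0=\ZZ,\qquad A^1=\Lambda,\qquad A^2=M_N\oplus\ZZ^{\,b_2-\rk M},\qquad
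A^k=0\ \ (k\geq3),
$$
in which the product of $a,b\in A^1$ is $(\mu(a\wedge b),0)$.
\end{definition}

The inequality $\rk M\leq b_2$ will follow from Proposition~\ref{prop-symbol}. Note
that $\mu$ and $T_W$ depend only on $W$, and that $A(W,N)$ depends only on $W$ and
$N$. The coefficients of $\mu$ are the double residues which describe the complex
cup product in~\cite{CM}.

\section{Cohomology algebra over the integers}

\subsection{Products and torsion divisors}
The first step is the topological form of the tame symbol formula.

\begin{proposition}\label{prop-symbol}
One has $M\subset\Prin$, and
$$
\Res(\s_a\cup\s_b)=\lambda\big(\mu(a\wedge b)\big)\qquad\text{for all }a,b\in\Lambda .
$$
\end{proposition}

\begin{proof}
Put $w=a\wedge b$ and fix $i$. The rational function
\begin{equation}\label{eq-h}
h_i:=f_b^{a_i}f_a^{-b_i}=\prod_{j\neq i}F_j^{w_{ij}}
\end{equation}
has no zeroes or poles on $U_i$. Its restriction to $\tilde\C_i$ has order
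$\sum_{j\ne i}w_{ij}(\delta\cdot\C_j)$ at a branch $\delta$. Hence the part of
$\mu(w)$ on $\tilde\C_i$ is the divisor of $h_i|_{\tilde\C_i}$. This proves the first
statement, and reduces the second one to
\begin{equation}\label{eq-tame}
\Res_i(\s_a\cup\s_b)=[h_i|_{\C_i^\circ}] .
\end{equation}
If $a_i=b_i=0$, then $h_i=1$ and $\s_a\cup\s_b$ extends to $U_i$, so both sides
vanish. Otherwise we may assume $a_i\neq0$, since both sides are antisymmetric in $a$
and $b$. From $\s_a\cup\s_a=0$ one obtains $a_i\,\s_a\cup\s_b=\s_a\cup[h_i]$.
By~\eqref{eq-linear},
$$
a_i\Res_i(\s_a\cup\s_b)=a_i\,[h_i|_{\C_i^\circ}],
$$
and~\eqref{eq-tame} follows because $H^1(\C_i^\circ)$ is torsion free.
\end{proof}

A divisor in $\overline M$ has a principal multiple, so it has degree zero on each
$\tilde\C_i$. This allows for the following definition.

\begin{definition}
Let $W=W_\C$. We denote by $\tau_\C:T_W\to\Jac(\tilde\C)$ the homomorphism that
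sends the class of $E\in\overline M$ to its linear equivalence class, and we put
$N_\C:=\ker\tau_\C$. Equivalently, $M_{N_\C}=\overline M\cap\Prin$.
\end{definition}

\begin{theorem}\label{thm-ring}
Let $\C$ be a curve satisfying~\eqref{eq-gcd} and let $W=W_\C$.
\begin{enumerate}[$(1)$]
\item There is an isomorphism of graded rings $A(W,N_\C)\cong H^*(S_\C;\ZZ)$ which
sends $a\in\Lambda$ to $\s_a$.
\item The torsion subgroup of $H^2(S_\C)/\big(H^1(S_\C)\cup H^1(S_\C)\big)$ is
isomorphic to $N_\C$.
\item Let $\C'$ be another curve, with an identification $W_{\C'}=W$. The identity
of $\Lambda$ extends to an isomorphism of graded rings $H^*(S_\C)\cong H^*(S_{\C'})$
if and only if $N_\C=N_{\C'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-res} we can regard $H^2(S_\C)$ as a primitive subgroup of
$H^1(\C^\circ)$. By Proposition~\ref{prop-symbol}, the products of classes of degree
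one generate $\lambda(M)$. Let $P$ be the saturation of $\lambda(M)$ in
$H^1(\C^\circ)$.

Since $H^2(S_\C)$ is primitive, it contains $P$, and $P$ is a direct summand of it.
Since $\lambda(\Prin)$ is primitive by Lemma~\ref{lem-units}, it also contains $P$.
Therefore $P$ is the image under $\lambda$ of the saturation of $M$ in $\Prin$, that is,
$$
P=\lambda(\overline M\cap\Prin)=\lambda(M_{N_\C}).
$$
Any complement of $P$ in $H^2(S_\C)$ is free of rank $b_2-\rk M$. Choosing one and
using Proposition~\ref{prop-symbol} again, one obtains~(1). Part~(2) follows, since
$M_{N_\C}/M=N_\C$.

If $N_\C=N_{\C'}$, the isomorphism required in~(3) is given by~(1). Conversely, an
isomorphism $A(W,N_\C)\to A(W,N_{\C'})$ which is the identity in degree one is the
identity on $M$. It maps the saturation $M_{N_\C}$ of $M$ in the first ring onto the
saturation $M_{N_{\C'}}$ of $M$ in the second one. Both are subgroups of
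$M\otimes\QQ$, and a homomorphism between such subgroups which fixes $M$ pointwise is
a restriction of the identity. Hence $M_{N_\C}=M_{N_{\C'}}$.
\end{proof}

\begin{corollary}\label{cor-positive}
Let $W=W_\C$ and let $R$ be a commutative ring.
\begin{enumerate}[$(1)$]
\item If the order of $T_W$ is invertible in $R$, or if all the components of $\C$
are rational, then $H^*(S_\C;R)\cong A(W,T_W)\otimes R$. In these cases the algebra
depends only on $W$.
\item Curves which are conjugate under a field automorphism of $\CC$ have complements
with isomorphic integral cohomology algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusion $A(W,N_\C)\subset A(W,T_W)$ has cokernel $T_W/N_\C$. It becomes an
isomorphism once $|T_W|$ is inverted, and it is an equality if $\Jac(\tilde\C)=0$.
This proves~(1). A field automorphism preserves the weak combinatorial type and takes
principal divisors to principal divisors. Thus it preserves $N_\C$, and~(2) follows.
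\end{proof}

For $R=\CC$, part~(1) recovers the combinatorial invariance proved in~\cite{CM}.

\begin{remark}\label{rem-gcd}
Without assumption~\eqref{eq-gcd}, the kernel of $\Res$ on $H^2(S_\C)$ is its torsion
subgroup, which is cyclic of order $\gcd(d_0,\dots,d_r)$. The same proofs then show
that $A(W,N_\C)$ is the quotient of $H^*(S_\C;\ZZ)$ by its torsion.
\end{remark}

\subsection{Modular resonance}
Let $p$ be a prime and $\Lambda_p:=\Lambda\otimes\FF_p=H^1(S_\C;\FF_p)$. Consider
the following two subspaces of $\ext\Lambda_p$:
$$
K_p(\C):=\ker\big(\cup:\ext\Lambda_p\to H^2(S_\C;\FF_p)\big),\qquad
K_p(W):=\ker\big(\mu:\ext\Lambda_p\to\Div\otimes\FF_p\big).
$$
For $0\neq\omega\in\Lambda_p$, the \emph{Aomoto--Betti number} is
$$
\beta_p(\C,\omega):=\dim\{a\in\Lambda_p\mid\omega\wedge a\in K_p(\C)\}-1 .
$$
The \emph{resonance variety} $\mathcal R(\C;\FF_p)$ consists of $0$ and the classes
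$\omega$ with $\beta_p(\C,\omega)>0$. Replacing $K_p(\C)$ by $K_p(W)$ defines a
combinatorial number $\beta_p(W,\omega)$.

\begin{corollary}\label{cor-modp}
The reduction of $w\in\ext\Lambda$ belongs to $K_p(\C)$ if and only if $\mu(w)=pE$
for a principal divisor $E$. Consequently $K_p(\C)\subset K_p(W)$, the quotient
$K_p(W)/K_p(\C)$ is isomorphic to $\tau_\C(T_W[p])$, and
$$
\beta_p(W,\omega)-2g\ \leq\ \beta_p(\C,\omega)\ \leq\ \beta_p(W,\omega).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-ring}(1), the reduction of $w$ lies in $K_p(\C)$ if and only if
$\mu(w)\in p(\overline M\cap\Prin)$. This is the first statement. The rule
$w\mapsto\mu(w)/p$ defines a surjection from $K_p(W)$ onto the $p$-torsion subgroup
$T_W[p]$, and $K_p(\C)$ is the kernel of its composition with $\tau_\C$. The
inequalities follow because $\Jac(\tilde\C)[p]$ has dimension $2g$.
\end{proof}

\begin{remark}\label{rem-modular}
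Let $a\in\Lambda$ have non-zero reduction $\omega$, and let $\xi\neq1$ be a root of
unity of $p$-power order. Let $\CC_{\xi,a}$ be the rank one local system with monodromy
$\xi^{a_i}$ around $\C_i$. Since $H_*(S_\C)$ is torsion free, \cite[Theorem~C]{PS}
gives
$$
\dim H^1(S_\C;\CC_{\xi,a})\leq\beta_p(\C,\omega).
$$
By Corollary~\ref{cor-modp}, the combinatorial number $\beta_p(W,\omega)$ is an upper
bound as well, which is what the estimates of~\cite[\S4]{CMac} require. The two
bounds can differ by an arbitrarily large amount, see \S\ref{ex-gap}.
\end{remark}

\begin{remark}\label{rem-group}
Let $G=\pi_1(S_\C)$. A classifying space for $G$ is obtained from $S_\C$ by attaching
cells of dimension at least three. Hence $H^1(G;\FF_p)=\Lambda_p$ and
$H^2(G;\FF_p)\to H^2(S_\C;\FF_p)$ is injective. Thus the pair $(\Lambda_p,K_p(\C))$ is
an invariant of $G$ up to isomorphism.

Moreover, if $G_k$ denotes the lower central series, then $G_2/G_3$ is the cokernel of
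$H_2(S_\C)\to\ext H_1(S_\C)$, by the five-term exact sequence of~\cite{Stallings}.
This map is the transpose of the cup product. By Theorem~\ref{thm-ring}(2), the torsion
subgroup of $G_2/G_3$ is therefore isomorphic to $N_\C$.
\end{remark}

\section{Variation of the algebra within a combinatorial type}

\subsection{Plane models of branched covers}
Our curves will be built from covers of $\PP^1$. The following general position
statement gives them plane models whose singularities depend on numerical data only.
Put $O:=[0:0:1]$ and identify the lines through $O$ with the points of $\PP^1$.

\begin{lemma}\label{lem-model}
Let $X$ be a smooth connected projective curve of genus $h$, let $\varphi:X\to\PP^1$
have degree $q\geq2$, and let $k\geq0$ satisfy $q+k\geq2h+3$. There is a birational
morphism $\nu$ from $X$ onto a plane curve $\D$ of degree $q+k$ such that:
\begin{enumerate}[$(i)$]
\item the projection from $O$ induces $\varphi$;
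\item $\D$ has exactly $k$ branches at $O$, which are smooth and pairwise
transversal, and its singularities outside $O$ are nodes;
\item if a line through $O$ corresponds to a branch point of $\varphi$, then it is not
tangent to $\D$ at $O$ and it contains none of these nodes.
\end{enumerate}
Outside $O$, a line as in $(iii)$ meets $\D$ at the images of the points of the
corresponding fiber, and the intersection numbers are the ramification indices.
\end{lemma}

\begin{proof}
Let $B\subset X$ be the union of the ramified fibers of $\varphi$. Choose a set $A$ of
$k$ points which lie in distinct unramified fibers, and put
$\cL:=\varphi^*\cO(1)\otimes\cO(A)$. There are sections $x,y$ of $\cL$ whose divisor of
common zeroes is $A$ and such that $[x:y]=\varphi$. We take $\nu=[x:y:z]$ for a general
$z\in H^0(X,\cL)$. Since $\deg\cL-4\geq2h-1$, the restriction of $H^0(X,\cL)$ to any
effective divisor of degree at most four is surjective. This justifies the codimension
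counts below.

A general $z$ does not vanish on $A$. Then $\nu$ is a morphism and $\nu^{-1}(O)=A$. The
branch at $u\in A$ is smooth, and its tangent is the line $\varphi(u)$. Two points
outside $A$ can have the same image only if they belong to the same fiber of $\varphi$.

The conditions that $d\nu$ vanishes at a given point of $B$, or that two given points
of $B$ in the same fiber have the same image, define finitely many proper subspaces of
$H^0(X,\cL)$. A general $z$ avoids all of them. Outside $B$ the map $\varphi$ is
\'etale, so $\nu$ is an immersion everywhere.

Finally consider points outside $A\cup B$. The triples of distinct points in a common
fiber form a family of dimension at most one, and for each triple it takes two
independent linear conditions on $z$ to map the three points to the same one. The pairs
of distinct points in a common fiber also form a family of dimension one, and for each
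pair it takes two independent linear conditions to obtain the same image and the same
tangent line. Hence neither occurs for general $z$. It follows that $\nu$ is birational
onto its image and that the singularities outside $O$ are nodes. The last statement
holds because the lines through $O$ pull back to the divisors $A+\varphi^*(t)$.
\end{proof}

\subsection{Realization of all subgroups}

\begin{theorem}\label{thm-realization}
For every finite abelian group $T$ there is a family of curves $\C(N)$, indexed by the
subgroups $N\subset T$, with the following properties. All the curves $\C(N)$ have the
same combinatorial type, their torsion group is $T$, and $N_{\C(N)}=N$.
\end{theorem}

\begin{proof}
For $T=0$ take two lines. Otherwise write $T=\bigoplus_{j=1}^n\ZZ/m_j$ with $m_j\geq2$,
and let $m=m_0$ be the least common multiple of $m_1,\dots,m_n$. Fix distinct points
$t_1,\dots,t_n\in\CC$, and put $t_0=\infty$ and $q:=3m|T|$.

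\smallskip
\emph{Step 1: the covers.} For $c\in\ZZ^n$ let
$$
\theta_c:=\prod_{j=1}^n(t-t_j)^{c_j/m_j}.
$$
Modulo $\CC(t)^*$, this element depends only on the class of $c$ in $T$, and it is
trivial only for the zero class. By Kummer theory, the field generated over $\CC(t)$ by
the $\theta_c$ with $c\in N$ is an abelian extension of degree $|N|$, and it contains
$\theta_c$ only if $c\in N$. Let $Y\to\PP^1$ be the corresponding cover. It is unramified
outside $\{t_0,\dots,t_n\}$, and its ramification index $\rho_j$ over $t_j$ divides $m_j$.

Put $\kappa:=q/|N|$, which is a multiple of $3m$. To each point of $Y$ over $t_j$ assign
a permutation in $\mathfrak S_\kappa$ all of whose cycles have length $m_j/\rho_j$.
Complete this list with transpositions so that the total product is the identity. Then
append each of $(1\,2),(2\,3),\dots,(\kappa-1\ \kappa)$ twice in a row. Let $s$ be the
total number of transpositions added, and assign them to distinct points of $Y$ which do
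not lie over any $t_j$. We send the standard generators coming from the handles of $Y$ to
the identity. The Riemann existence theorem provides a connected cover $X\to Y$ of degree
$\kappa$ with these local monodromies and with monodromy group $\mathfrak S_\kappa$.

The composition $\varphi:X\to\PP^1$ has degree $q$, and $\varphi^*(t_j)=m_jZ_j$ with
$Z_j$ reduced. The genus $h$ of $X$ is given by
$$
2h-2=-2q+\sum_{j=0}^n\Big(q-\frac q{m_j}\Big)+s .
$$
In particular the parity of $s$ does not depend on $N$. Since $s$ can be increased by two
by repeating a transposition, we can use the same $s$ for all the subgroups $N$. Then $h$
is independent of $N$.

\smallskip
\emph{Step 2: the curves.} Apply Lemma~\ref{lem-model} with $k=2h+3$. Let $L_j$ be the line
through $O$ corresponding to $t_j$, and put
$$
\C(N):=L_0\cup\dots\cup L_n\cup\D .
$$
This curve has an ordinary multiple point at $O$, formed by the lines and $k$ branches of
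$\D$. It has $q/m_j$ points at which $L_j$ and a smooth branch of $\D$ have contact of
order $m_j$. Its other singularities are the nodes of $\D$ outside $O$, and their number is
$\binom{q+k-1}2-\binom k2-h$. Hence the combinatorial type does not depend on $N$.

\smallskip
\emph{Step 3: the torsion group.} Let $e_j$ correspond to $L_j$ and $e_\D$ to $\D$. A basis
of $\Lambda$ is given by
$$
x:=e_\D-(q+k)e_0,\qquad y_j:=e_j-e_0\quad(1\leq j\leq n).
$$
We compute $\mu$ by means of the functions~\eqref{eq-h}. For $y_j\wedge y_l$ they are
constant on every component, because the lines are concurrent. So $\mu(y_j\wedge y_l)=0$.
Write $Z'_j$ for the divisor $\nu(Z_j)$ on $L_j$, and $O_j$ for the point $O$ on $L_j$. Then
$$
\mu(x\wedge y_j)=(m_jZ_j-mZ_0)-(m_jZ'_j-qO_j)+(mZ'_0-qO_0),
$$
where the three terms lie on $X$, $L_j$, and $L_0$ respectively. As $m_j$ divides both $m$
and $q$, the divisor $E_j:=\mu(x\wedge y_j)/m_j$ is integral. At a point of $Z_j$ the
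coefficient of $E_j$ is one, and that of $E_l$ is zero for $l\neq j$. Hence $E_1,\dots,E_n$
is a basis of $\overline M$, and it identifies the torsion group with
$\bigoplus\ZZ/m_j=T$.

\smallskip
\emph{Step 4: the kernel.} The lines are rational. Thus the class of $c\in\ZZ^n$ lies in
$N_{\C(N)}$ if and only if the divisor $\sum_j c_j\big(Z_j-\frac m{m_j}Z_0\big)$ is
principal on $X$. Its $m$-th multiple is the divisor of $\theta_c^m\in\CC(t)$. So the
condition is that $\theta_c^m$ is an $m$-th power in $\CC(X)$.

This holds for $c\in N$, because then $\theta_c\in\CC(Y)$. If it held for some $c\notin N$,
then $\CC(X)$ would contain a non-trivial cyclic extension of $\CC(Y)$. However,
$\mathfrak S_{\kappa-1}$ is a maximal subgroup of $\mathfrak S_\kappa$, and it is not normal
because $\kappa\geq3$. Therefore $\CC(X)/\CC(Y)$ has no proper intermediate fields and it is
not Galois. This contradiction shows that $N_{\C(N)}=N$.
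\end{proof}

\begin{corollary}\label{cor-dichotomy}
Let $R$ be a commutative ring. The graded $R$-algebra $H^*(S_\C;R)$ is a combinatorial
invariant of the curves satisfying~\eqref{eq-gcd} if and only if $R$ is a $\QQ$-algebra.
\end{corollary}

\begin{proof}
One implication is Corollary~\ref{cor-positive}(1). If $R$ is not a $\QQ$-algebra, then it has
a quotient field $\Bbbk$ of some characteristic $p>0$. Take the two curves constructed above
for $T=\ZZ/p$. For both of them $\Lambda$ has basis $x,y_1$, and $\mu(x\wedge y_1)=pE_1$. By
Theorem~\ref{thm-ring}, the product $\s_x\cup\s_{y_1}$ is part of a basis of $H^2$ if $N=0$,
and it is divisible by $p$ if $N=T$. So the product of classes of degree one over $\Bbbk$ is
non-zero for the first curve and zero for the second one. Hence the algebras over $R$ are not
isomorphic.
\end{proof}

\subsection{Exponentially many algebras}
Fix a prime $p$. The next construction has a small degree for the amount of information it
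carries, and it allows for a transversal line at infinity.

\begin{construction}\label{const-graph}
Let $\Gamma=(V,E)$ be a finite simple graph with at least two vertices, and let $I\subset E$.
Take lines $L_v$, $v\in V$, no three of which are concurrent.

For each edge $\e=\{u,v\}$, with its ends in a fixed order, choose an elliptic curve $X_\e$ and
a class $\eta_\e\in\Jac(X_\e)$. We take $\eta_\e=0$ if $\e\in I$, and $\eta_\e$ of order $p$
otherwise. Divisors of degree three on $X_\e$ are very ample, so there are disjoint reduced
effective divisors $Z_\e,Z'_\e$ of degree three such that $Z'_\e-Z_\e$ has class $\eta_\e$. Let
$\varphi$ be a function with divisor $pZ'_\e-pZ_\e$. Apply Lemma~\ref{lem-model} with $k=0$,
which is possible because $3p\geq5$. After a projective transformation we obtain a nodal curve
$\D_\e$ of degree $3p$ on which $L_u$ and $L_v$ cut out $pZ_\e$ and $pZ'_\e$.

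The projective transformations which preserve each of $L_u$ and $L_v$ act transitively on
$\PP^2\setminus(L_u\cup L_v)$, on $L_u\setminus L_v$, and on $L_v\setminus L_u$. Moreover, $\D_\e$
misses $L_u\cap L_v$. We add the curves $\D_\e$ one at a time, replacing each of them by a general
translate under this group. By Kleiman's transversality theorem~\cite{Kleiman}, the new curve
avoids the singular points already present, and it meets the previous components other than $L_u$
and $L_v$ transversally at smooth points. Put
$$
\C(\Gamma,I):=\bigcup_{v\in V}L_v\ \cup\ \bigcup_{\e\in E}\D_\e .
$$
Its singularities are nodes, except for three points of contact of order $p$ between $\D_\e$ and
$L_v$ for each $v\in\e$. The number of nodes of each kind is fixed by B\'ezout's theorem and the
genus formula. Hence the combinatorial type is independent of $I$. The degree is $|V|+3p|E|$, and
an isolated vertex of $\Gamma$ gives a line transversal to the rest of the curve.
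\end{construction}

We view $\Lambda_p$ as a subspace of $\FF_p^V\oplus\FF_p^E$. For $\e=\{u,v\}$ put
$$
x_\e:=e_\e-3p\,e_u,\qquad y_\e:=e_v-e_u .
$$
These vectors belong to $\Lambda$, and their reductions span the plane
$\Pi_\e:=\langle e_\e,\,e_v-e_u\rangle\subset\Lambda_p$.

\begin{proposition}\label{prop-graph}
For $\C=\C(\Gamma,I)$, the space $K_p(\C)$ has basis $\{x_\e\wedge y_\e\}_{\e\in I}$. The planes of
$\Lambda_p$ on which the cup product vanishes are the $\Pi_\e$ with $\e\in I$, and thus
$$
\mathcal R(\C;\FF_p)=\{0\}\cup\bigcup_{\e\in I}\Pi_\e .
$$
In particular, resonance varieties over $\FF_p$ are not combinatorial, even for curves which contain
a transversal line.
\end{proposition}

\begin{proof}
Let $w\in\ext\Lambda$. At a common point of two components $\C_i$ and $\C_j$, the coefficients of
$\mu(w)$ are $\pm p\,w_{ij}$ if the pair is $\{\D_\e,L_v\}$ with $v\in\e$, and $\pm w_{ij}$ otherwise.
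At the nodes of a single component they are zero. Hence $\mu(w)$ is divisible by $p$ if and only if
all the entries of $w$ are, except possibly those of the pairs $\{\D_\e,L_v\}$ with $v\in\e$. In that
case~\eqref{eq-rows}, applied to the row $\e=\{u,v\}$, gives $w_{\e u}\equiv-w_{\e v}$ modulo $p$.
Therefore $K_p(W_\C)$ has basis $\{x_\e\wedge y_\e\}_{\e\in E}$.

The divisor $\mu(x_\e\wedge y_\e)/p$ restricts to $Z'_\e-Z_\e$ on $X_\e$, and to zero on the other
elliptic components. By Corollary~\ref{cor-modp}, $\sum c_\e\,x_\e\wedge y_\e$ lies in $K_p(\C)$ if and
only if $c_\e\eta_\e=0$ for all $\e$. This gives the basis of $K_p(\C)$.

Modulo $p$ one has $x_\e=e_\e$, so the rank of the bivector $\sum c_\e\,x_\e\wedge y_\e$ is twice the
dimension of the span of the $y_\e$ with $c_\e\neq0$. Since $\Gamma$ is simple, no two of the $y_\e$
are proportional. Hence a non-zero bivector of this form is decomposable only if it has a single
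term. The remaining statements follow.
\end{proof}

\begin{theorem}\label{thm-exponential}
For every prime $p$ and every $n\geq1$, there is a combinatorial type of degree
$$
d=n+2+3p\binom{n+1}2
$$
which contains at least $2^{\binom n2}n^{-2n}$ curves whose algebras $H^*(S_\C;\FF_p)$ are pairwise
non-isomorphic as graded algebras. For fixed $p$ this number is $2^{(1/(3p)+o(1))d}$. These curves
contain a transversal line, and their integral cohomology algebras are pairwise non-isomorphic as well.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the complete graph on $\{0,\dots,n\}$ together with one isolated vertex. Consider the
$2^{\binom n2}$ subsets $I\subset E$ which contain the edges $\{0,1\},\dots,\{0,n\}$.

Suppose that the algebras over $\FF_p$ of $\C(\Gamma,I)$ and $\C(\Gamma,I')$ are isomorphic. By
Proposition~\ref{prop-graph}, an isomorphism maps each plane $\Pi_\e$, $\e\in I$, onto a plane
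$\Pi_{\psi(\e)}$, for some bijection $\psi:I\to I'$. For three distinct edges, the sum of the
corresponding planes has dimension five if the edges form a triangle, and dimension six otherwise.
Hence $\psi$ takes triangles to triangles.

Any edge $\{u,v\}\in I$ with $u,v\neq0$ forms a triangle with $\{0,u\}$ and $\{0,v\}$, and two sides of
a triangle determine the third one. Thus $\psi$, and with it $I'$, is determined by $I$ and the images
of the $n$ edges through $0$. Since $|E|\leq n^2$, at most $n^{2n}$ of our subsets give algebras in the
same isomorphism class. This proves the bound. The last statement follows from
$H^*(S_\C;\FF_p)=H^*(S_\C)\otimes\FF_p$.
\end{proof}

\section{Examples}

\subsection{Combinatorial and actual Aomoto--Betti numbers}\label{ex-gap}
Take $T=(\ZZ/p)^n$ in the proof of Theorem~\ref{thm-realization}, and let $W$ be the weak combinatorial
type obtained there. All the values of $\mu$ are divisible by $p$. Hence $K_p(W)=\ext\Lambda_p$ and
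$\beta_p(W,x)=n$. Identify $T$ with $\langle y_1,\dots,y_n\rangle\subset\Lambda_p$. By
Corollary~\ref{cor-modp},
$$
K_p(\C(N))=\ext T\ \oplus\ (x\wedge N).
$$
Therefore $\beta_p(\C(N),x)=\dim N$, which takes every value from $0$ to $n$ within one combinatorial type.

\subsection{A cubic with three inflectional tangents}\label{ex-sextic}
For a cube root of unity $\zeta$, consider the sextic
$$
\C^\zeta:=\{(X^3+Y^3+Z^3)(X+Y)(Y+Z)(Z+\zeta X)=0\},
$$
with components $\C_0,\dots,\C_3$ in this order. The three lines are not concurrent, and they meet the
cubic only at the flexes
$$
P_1=[1:-1:0],\qquad P_2=[0:1:-1],\qquad P_3=[1:0:-\zeta].
$$
These points are aligned if and only if $\zeta=1$. The combinatorial type does not depend on $\zeta$, and
Artal Bartolo~\cite{Artal} showed that the embeddings are different in the aligned and non-aligned cases.

Here $b_2=2+12-6-3=5$. The coefficients of $\mu(w)$ are $\pm w_{jk}$ at the node $\C_j\cap\C_k$, and
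$\pm3w_{0j}$ at $P_j$. Thus $\mu$ is injective and $M$ has rank three. The elements of $\overline M$ come
from the rational antisymmetric matrices satisfying~\eqref{eq-rows} for which these coefficients are
integers. The class in $T_W$ of such a matrix is determined by the residues $c_j=3w_{0j}$ modulo $3$, and
$c_1+c_2+c_3\equiv0$ by~\eqref{eq-rows}. The matrices $\frac13(e_0-3e_j)\wedge(e_k-e_j)$ show that all such
triples occur, and $\tau$ sends their classes to $P_k-P_j$. Hence $T_W\cong(\ZZ/3)^2$.

Six of the non-zero elements of $T_W$ are mapped to differences $P_k-P_j$, which are not principal. The other
two are mapped to $\pm(P_1+P_2-2P_3)$. Since $3P_3$ is cut out by a line, this divisor is principal exactly
when the flexes are aligned. By Theorem~\ref{thm-ring},
$$
H^2(S_{\C^\zeta})\big/\big(H^1\cup H^1\big)\cong
\begin{cases}
\ZZ^2\oplus\ZZ/3&\text{if }\zeta=1,\\
\ZZ^2&\text{if }\zeta\neq1 .
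\end{cases}
$$
By Corollary~\ref{cor-modp}, $\mathcal R(\C^\zeta;\FF_3)$ is the plane $\langle e_0,\,e_1+e_2+e_3\rangle$ for
$\zeta=1$, and it is $\{0\}$ otherwise. If a transversal line is added, the same computation gives the same
groups $T_W$ and $N_\C$ and the same resonance varieties.

Finally, take $\omega=e_0+e_1+e_2+e_3\in\Lambda_3$. One has $\beta_3(W,\omega)=1$, whereas
$\beta_3(\C^\zeta,\omega)=0$ for $\zeta\neq1$. In the non-aligned case, Remark~\ref{rem-modular} therefore
shows that $H^1$ vanishes for the local system whose monodromy around every component is a fixed primitive
cube root of unity. The combinatorial bound does not detect this vanishing.

\end{document}
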